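\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dX}{\partial X}
\DeclareMathOperator{\Gh}{Gh}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Ghost classes on locally symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct ghost classes on locally symmetric varieties
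whose weight exceeds their degree by an arbitrarily large amount.
The varieties are unitary of $\Q$-rank two, the coefficients are constant,
and the classes come from the vanishing of central Hecke $L$-values.
Thus the weak middle weight property fails in general.
We also show that ghost classes of Levi subgroups produce higher differentials
in the nerve spectral sequence of the Borel-Serre boundary.
For Siegel modular varieties of suitable level, differentials of all possible lengths occur.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $X=\G\backslash\D$ be the quotient of a Hermitian symmetric domain
by a neat arithmetic group of $\Q$-rank $r$.
The boundary $\dX$ of its Borel-Serre compactification is assembled from faces
indexed by rational parabolic subgroups,
and a classical way to study $H^q(X)$ is to restrict classes to these faces (\cite{Ha1}, \cite{Sc}).
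When $r\geq 2$, this loses information:
a nonzero class in the image of $H^q(X)\to H^q(\dX)$ may vanish on every face.
Such classes, introduced by Borel \cite{Bo3}, are called \textit{ghost classes}.
Together with $0$, they form a subspace $\Gh^q(X)\subset H^q(\dX)$.

Outside the Hermitian case, Harder \cite{Ha2} found ghost classes for ${\rm GL}_3$
in connection with vanishing $L$-values,
and Franke \cite{Fr} obtained others from invariant forms.
Kewenig-Rieband \cite{KR} found one for ${\rm Sp}_4$.
In the Hermitian case, Harris-Zucker (\cite{HZ2}, \cite{HZ3}) put mixed Hodge structures
on the cohomology of $\dX$ and of its faces, and used weights to constrain ghost classes.

The weights of $\Gh^q(X)$ are $\geq q$.
Following Moya Giusti \cite{MG1} and Bajpai-Moya Giusti \cite{BM},
one says that the \textit{middle weight property} holds if only the weight $q$ occurs,
and the \textit{weak middle weight property} holds if only $q$ and $q+1$ occur.
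(For a local system, these numbers are shifted by its weight.)
The first property is proved for ${\rm GSp}_4$ in \cite{MG1}.
Restrictions of the second kind are proved for ${\rm GU}(2,2)$ in \cite{MG2},
and for orthogonal groups of signature $(2,4)$ and $(2,5)$ in \cite{BM}.
These works leave open whether the weak property holds for all Shimura varieties.
As far as we know, no ghost class above the middle weight has been exhibited.

Our main result answers this question in the negative.
Let $K_0$ be a totally real field of degree $d$ and $K/K_0$ be a CM extension.
Let $V$ be a Hermitian space over $K$ of dimension $5$ and Witt index $2$, as in \S\ref{sec: weight}.
The group ${\rm Res}_{K_0/\Q}{\rm SU}(V)$ is $\Q$-simple of $\Q$-rank $2$,
and its locally symmetric varieties have dimension $6d$.

\begin{theorem}[Theorem \ref{thm: weight}]\label{thm: weight intro}
Let $d\geq 2$.
There is a neat congruence subgroup $\G$ of ${\rm SU}(V)$ such that,
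for every $2\leq j\leq d$,
the space $\Gh^{9d-j}(X)$ contains a nonzero pure Hodge structure of weight $9d$.
\end{theorem}

\begin{corollary}
The weak middle weight property fails in general.
The difference between the weight and the degree of ghost classes is unbounded,
even for constant coefficients and $\Q$-simple groups of $\Q$-rank $2$.
\end{corollary}

The smallest of these examples is a ghost class of degree $16$ and weight $18$
on a variety of dimension $12$.

Ghost classes also bear on a second problem.
The covering of $\dX$ by closed faces gives the \textit{nerve spectral sequence}
\begin{equation}\label{eqn: nerve}
E_1^{p,q}=\bigoplus_{P}H^q(\G\cap P)\quad\Rightarrow\quad H^{p+q}(\dX),
\end{equation}
where $0\leq p\leq r-1$ and $P$ runs over the $\G$-classes of
rational parabolic subgroups of parabolic rank $p+1$.
It is defined for any arithmetic group, Hermitian or not, and one asks at which page it degenerates.
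Its differential $d_2$ is studied by Harder \cite{Ha3} for Chevalley groups
and by Horozov \cite{Ho} for ${\rm GL}_4(\Z)$.
We know of no earlier example with $d_s\ne0$ for some $s\geq 3$.
It turns out that the trivial bound $s\leq r-1$ is attained.

\begin{theorem}[Theorem \ref{thm: Siegel}]\label{thm: Siegel intro}
Let $X$ be the Siegel modular variety of genus $g\geq 3$ and principal level $\ell\geq 3$.
Then $d_{g-1}\ne 0$.
If $\ell$ is sufficiently divisible, then $d_s\neq 0$ for all $1\leq s\leq g-1$.
\end{theorem}

Long differentials also occur at level one.

\begin{theorem}[Theorem \ref{thm: SL}]\label{thm: SL intro}
For ${\rm SL}_{2m}(\Z)$ with $m\geq 2$, we have $d_s\ne 0$ for some $s\geq m$.
\end{theorem}

We do not determine the exact value of $s$ here, and we claim no novelty for $m=2$.

The proof of Theorem \ref{thm: weight intro} runs as follows.
We write down a closed form on each face attached to an isotropic line.
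To carry these forms across the face of an isotropic plane, we sum them in an Eisenstein series for ${\rm GL}_2$.
The constant term of this series has a second summand, which would obstruct the gluing.
By Harder's mechanism (\cite{Ha1}, \cite{Ha2}), this summand disappears when a central $L$-value is zero.
We obtain a class on $\dX$ which pairs nontrivially with a Hodge structure of weight $9d$ vanishing on all faces.
That Hodge structure comes from $X$, because its weight is too high for $H^{\ast}_c(X)$.
This last comparison of weights appears in \cite{HZ3}, \cite{MG1},
and in Ma's Hodge-theoretic proof of Harder's theorem on Hilbert modular varieties (\cite{Ma} \S 6.1).
As in that case, the gap between weight and degree is supplied by the cohomology of the unit group at the cusp.

For Theorem \ref{thm: Siegel intro}, we attach a \textit{depth} to each ghost class.
By comparing two opposite parabolic subgroups,
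we show that a ghost class of depth $s$ on a maximal Levi subgroup produces a nonzero $d_{s+1}$.
The ghost classes needed are powers of the Hodge class.
Theorem \ref{thm: SL intro} follows from Stokes' theorem for a primitive of the Euler form.

In \S\ref{sec: boundary} we collect facts on the Borel-Serre boundary.
Theorem \ref{thm: weight intro} is proved in \S\ref{sec: weight},
and Theorems \ref{thm: Siegel intro} and \ref{thm: SL intro} in \S\ref{sec: differential}.
Appendix \ref{sec: appendix} contains a computation with invariant forms needed in \S\ref{ssec: SL}.
Cohomology has $\Q$-coefficients, extended to $\C$ whenever differential forms are used.

\section{The Borel-Serre boundary}\label{sec: boundary}

This section fixes notation and recalls the results that we use,
following \cite{BS} and \cite{BW}.

\subsection{The nerve spectral sequence}\label{ssec: nerve}

Let $\bG$ be a connected reductive group over $\Q$ of semisimple $\Q$-rank $r$,
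$\T$ be its Tits building, and $\G$ be a neat arithmetic subgroup.
Let $X$ be the associated locally symmetric space,
$X^{bs}$ its Borel-Serre compactification, and $\dX$ the boundary.

A proper rational parabolic subgroup $P$ determines a face $e(P)\subset\dX$.
Its codimension in $\dX$ is one less than the parabolic rank of $P$.
Both $e(P)$ and its closure are classifying spaces for $\G_P=\G\cap P$.
Let $N$ be the unipotent radical of $P$, $M=P/N$, and $\G_M$ be the image of $\G_P$ in $M$.
The closure of $e(P)$ is a fiber bundle over $X_M^{bs}$ with fiber the nilmanifold $(\G\cap N)\backslash N(\R)$.

We denote by $Y_p\subset\dX$ the union of the faces of codimension $\leq p$.
These are open sets with
\[
\emptyset=Y_{-1}\subset Y_0\subset\cdots\subset Y_{r-1}=\dX .
\]
In the universal cover of $X^{bs}$, the closed faces are contractible,
and the maximal ones form a covering of the boundary with nerve $\T$ (\cite{BS} \S 8).
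The induced covering of the preimage of $Y_p$ has the $p$-skeleton $\T^{(p)}$ as its nerve.
Hence $H^{\ast}(Y_p)=H^{\ast}_{\G}(\T^{(p)})$,
and \eqref{eqn: nerve} is the spectral sequence of the filtration $Y_{\bullet}$.
When $\G$ is not neat, all these cohomology groups are the invariant parts
of those for a neat normal subgroup of finite index.

\begin{lemma}\label{lem: ss}
(1) $E_s^{0,q}$ is the image of $H^q(Y_{s-1})\to H^q(Y_0)$.

(2) Suppose that $d_s=0$ for all $s\geq m$.
Then every class on $Y_p$ which extends to $Y_{p+m-1}$ extends to $\dX$.
\end{lemma}

\begin{proof}
(1) holds by definition.
For (2), let $C^a$ be the complex of cochains on $\dX$ vanishing on $Y_{a-1}$.
Suppose that $c\in C^a$ and $\delta c\in C^{a+s}$ with $s\geq m$.
Since $d_s=0$, we can change $c$ by an element of $C^{a+1}$ to achieve $\delta c\in C^{a+s+1}$.
Repeating this, we find that the original $\delta c$ lies in $\delta C^{a+1}$.
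Now represent the given class by a cochain $c$ with $\delta c\in C^{p+m}$,
and apply this argument for $a=0,\dots,p$ in turn.
We get $\delta c=\delta c'$ with $c'\in C^{p+1}$, and $c-c'$ is the required extension.
\end{proof}

In our examples $\dX$ is a closed oriented manifold, so that
\begin{equation}\label{eqn: duality}
H_k(\dX-Y_p)\simeq H^{\dim\dX-k}(\dX,Y_p).
\end{equation}

\begin{lemma}\label{lem: fiber}
Let $P$ be maximal.
A nilmanifold fiber of $e(P)$ is homologous, inside the closure of $e(P)$, to a cycle in $\dX-Y_{r-2}$.
In particular, its Poincar\'e dual vanishes on $Y_{r-2}$.
\end{lemma}

\begin{proof}
Move the base point of the fiber to a corner of $X_M^{bs}$ of maximal codimension,
and apply \eqref{eqn: duality}.
\end{proof}

\begin{definition}
A class in $H^q(\G)=H^q(X^{bs})$ has \textit{depth} $s$
if it vanishes on $Y_{s-1}$ but not on $Y_s$.
\end{definition}

Ghost classes are exactly the restrictions to $\dX$ of the classes of depth $\geq 1$.
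By transfer, the depth does not change when we pass to a subgroup of finite index.

\subsection{Mixed Hodge structures}\label{ssec: MHS}

Now let $X$ be a connected component of a Shimura variety of neat level.
Let $j\colon X\hookrightarrow X^{bb}$ be the Baily-Borel compactification.
The identity of $X$ extends to a map $\pi\colon X^{bs}\to X^{bb}$ (\cite{Zu}),
and $H^{\ast}(\dX)$ is the cohomology of $Rj_{\ast}\Q$ on $X^{bb}-X$.
By Saito's theory \cite{Sa}, this gives an exact sequence of mixed Hodge structures
\[
H^q(X)\to H^q(\dX)\to H^{q+1}_c(X).
\]
The last group has weights $\leq q+1$. This proves the following.

\begin{lemma}[cf.~\cite{HZ3}, \cite{MG1}]\label{lem: comparison}
A pure Hodge substructure of $H^q(\dX)$ of weight $\geq q+2$ lies in the image of $H^q(X)$.
\end{lemma}

Let $X_F$ be a stratum of $X^{bb}-X$ and $P$ be the corresponding maximal parabolic subgroup.
We write $\fn$ for the Lie algebra of its unipotent radical and $\mathfrak{z}$ for the center of $\fn$.
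The fundamental group of a fiber of $\pi$ over $X_F$ is an extension of an arithmetic group $U$ by a lattice in $N(\R)$.
We use the following theorem of Burgos-Wildeshaus (\cite{BW} Theorem 2.9; see also \cite{HZ2}).

\begin{theorem}\label{thm: BW}
The local system $\mathcal{H}^q=R^qj_{\ast}\Q|_{X_F}$ is isomorphic,
as a variation of mixed Hodge structures and compatibly with the Hochschild-Serre filtration,
to the direct sum of the variations attached to $H^a(U,H^b(\fn))$, $a+b=q$.
Each of these is a direct sum of pure variations.
The weights are those induced on $H^b(\fn)$ by giving
weight $1$ to $(\fn/\mathfrak{z})^{\vee}$ and weight $2$ to $\mathfrak{z}^{\vee}$.
\end{theorem}

\section{Ghost classes of high weight}\label{sec: weight}

Let $K/K_0$ be a CM extension with $[K_0:\Q]=d$, and fix a CM type $\Phi$.
Let $V=K^5$ with basis $v_1,\dots,v_5$ and Hermitian form $\langle v_i,v_k\rangle=\delta_{i+k,6}$.
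We put $\bG={\rm Res}_{K_0/\Q}{\rm SU}(V)$.
Then $\bG(\R)={\rm SU}(3,2)^{\Phi}$ and $\bG(\C)={\rm SL}_5(\C)^{\Phi}$.

The maximal rational parabolic subgroups are the stabilizers $P_I$ of isotropic lines $I$
and the stabilizers $P_J$ of isotropic planes $J$.
The minimal ones are $P_I\cap P_J$ with $I\subset J$.
By Witt's theorem, $\bG(\Q)$ is transitive on nonzero isotropic vectors and on isotropic planes.
We set $I_0=Kv_1$ and $J_0=Kv_1+Kv_2$.

A point of $\D$ determines positive definite majorants $h_{\sigma}$ of the Hermitian form, one for each $\sigma\in\Phi$.
For $v\ne0$ we regard the squared length $h_{\sigma}(v)$ as a function on $\D$.
Let $o\in\D$ be the point at which $v_1,\dots,v_5$ is orthonormal.

\begin{theorem}\label{thm: weight}
Let $d\geq2$.
There is a neat congruence subgroup $\G\subset\bG(\Q)$ such that,
for every $1\leq a\leq d-1$,
the space $\Gh^{9d-1-a}(X)$ contains a nonzero pure Hodge structure of weight $9d$.
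\end{theorem}

In \S\ref{ssec: Hecke} we choose a Hecke character and the group $\G$.
In \S\ref{ssec: forms} we define closed forms on the faces $e(P_I)$,
and we extend them to $\dX$ in \S\ref{ssec: glue}.
The theorem is deduced by duality in \S\ref{ssec: proof}.

\subsection{A Hecke character}\label{ssec: Hecke}

\begin{lemma}\label{lem: Hecke}
There is a unitary Hecke character $\chi$ of $K$ with
$\chi_{\sigma}(z)=(z/|z|)^5$ for all $\sigma\in\Phi$ and $L(1/2,\chi)=0$.
\end{lemma}

\begin{proof}
Let $C_{K_0}$, $C_K$ be the idele class groups, and $\eta$ be the quadratic character of $K/K_0$.
The natural map $C_{K_0}\times(S^1)^{\Phi}\to C_K$ is proper, with kernel $\{\pm1\}^{\Phi}$.
The character $\eta\times\prod_{\sigma}z_{\sigma}^5$ is trivial on this kernel,
so it extends to a unitary character $\chi$ of $C_K$.
The induced representation $\rho$ of the Weil group of $K_0$ has trivial determinant.
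Hence it is self-dual, and its root number is $\pm1$.
If the root number is $-1$, we are done.

Otherwise, by weak approximation, choose a quadratic character $\mu$ of $C_{K_0}$
which is locally trivial at the finite places where $\rho$ is ramified
and nontrivial at exactly one real place.
Twisting by $\mu$ does not change $\rho_w$ at the real places or at the ramified places.
At any other place $w$ we have $\rho_w=\nu\oplus\nu^{-1}$ with $\nu$ unramified,
and the twist multiplies the local root number by $\mu_w(-1)$ (\cite{Ta} \S 3).
The product of $\mu_w(-1)$ over the finite places is $-1$.
Thus $\chi\cdot(\mu\circ N_{K/K_0})$ has root number $-1$, and its infinity type is that of $\chi$.
\end{proof}

We fix such a $\chi$ and put $\Psi=\chi|\cdot|^{-3/2}$, where $|\cdot|$ is the idele norm.
Its archimedean part is
\[
\Psi_{\infty}(t)=\prod_{\sigma\in\Phi}t_{\sigma}\,\bar{t}_{\sigma}^{\,-4}.
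\]
Choose an integer $\ell\geq3$ divisible by the conductor of $\chi$.
Let $\G$ be the principal congruence subgroup of level $\ell$ for the lattice $\mathcal{O}_K^5$.
This group is neat.

Let $\A_f$ be the ring of finite adeles of $K$, and let $V_f^{\circ}={\rm GL}_5(\A_f)v_1$.
This set contains $V-\{0\}$.
Its elements are the vectors $tu$ with $t\in\A_f^{\times}$ and $u\in\widehat{\mathcal{O}}_K^5$ primitive.
We put $\|tu\|_f=|t|_f$.
We define a function $\varphi$ on $V_f^{\circ}$ by
\[
\varphi(tu)=\Psi_f(t)\qquad\textrm{when}\quad u\equiv v_1 \bmod \ell,
\]
and by $\varphi=0$ on the vectors not of this form.
By the choice of $\ell$, it is well-defined.
It is invariant under the principal congruence subgroup of level $\ell$ in ${\rm GL}_5(\widehat{\mathcal{O}}_K)$,
and satisfies
\begin{equation}\label{eqn: phi}
\varphi(tv)=\Psi_f(t)\varphi(v),\qquad\varphi(v_1)=1 .
\end{equation}

\subsection{Forms attached to isotropic vectors}\label{ssec: forms}

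Let $N$ be the unipotent radical of $P_{I_0}$ and $L$ be its block diagonal Levi subgroup.
We denote by $x_{ik}^{\sigma}$ the $(i,k)$ matrix entry in the $\sigma$-factor of ${\rm Lie}\,\bG(\C)$.
Then $\fn_{\C}^{\vee}$ has the basis
$x_{1i}^{\sigma}$, $x_{i5}^{\sigma}$ ($2\leq i\leq4$) and $x_{15}^{\sigma}$, where $\sigma\in\Phi$.
As left invariant forms on $N(\R)$, all of them are closed except for
$dx_{15}^{\sigma}=-\sum_i x_{1i}^{\sigma}\wedge x_{i5}^{\sigma}$.
Therefore
\[
\xi=\bigwedge_{\sigma}x_{25}^{\sigma}\wedge x_{35}^{\sigma}\wedge x_{45}^{\sigma},\qquad
\xi'=\bigwedge_{\sigma}x_{12}^{\sigma}\wedge x_{13}^{\sigma}\wedge x_{14}^{\sigma}\wedge x_{15}^{\sigma}
\]
are closed, and $\xi\wedge\xi'$ is a volume form on $N(\R)$.
In the sense of Theorem \ref{thm: BW}, the class of $\xi'$ has degree $4d$ and weight $5d$.

We pull back $\xi$ to $\D=N(\R)\times L(\R)o$ by the first projection.
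In each factor, an element of $L(\R)$ has the form ${\rm diag}(t,A,\bar{t}^{-1})$ with $\det A=\bar{t}/t$.
Its adjoint action on the entries $(2,5),(3,5),(4,5)$ has determinant $\bar{t}^{4}/t$.
It follows that
\begin{equation}\label{eqn: xi}
p_{\ast}\xi=\Psi_{\infty}(t)\,\xi\qquad\textrm{for}\;\; p\in P_{I_0}(\R)\;\;\textrm{with}\;\; pv_1=tv_1 .
\end{equation}

Fix a subset $S\subset\Phi$ of cardinality $a\leq d-1$.
For $g\in\bG(\R)$ and $v=gv_1$, we define
\[
\omega_v=g_{\ast}\Bigl(\xi\wedge\bigwedge_{\sigma\in S}d\log h_{\sigma}(v_1)\Bigr).
\]
By \eqref{eqn: xi}, this closed $(3d+a)$-form on $\D$ depends only on $v$, and we have
\begin{equation}\label{eqn: omega}
g_{\ast}\omega_v=\omega_{gv},\qquad\omega_{tv}=\Psi_{\infty}(t)\,\omega_v .
\end{equation}
Since $\Psi$ is trivial on $K^{\times}$, the form
\[
\omega_I=\varphi(v)\,\omega_v
\]
depends only on the rational isotropic line $I=Kv$.
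It satisfies $\gamma_{\ast}\omega_I=\omega_{\gamma I}$ for $\gamma\in\G$.
In particular, it defines a class in $H^{3d+a}(\G_{P_I})=H^{3d+a}(e(P_I))$.

\subsection{Gluing}\label{ssec: glue}

The following proposition is the place where $L(1/2,\chi)=0$ is used.

\begin{proposition}\label{prop: glue}
There is a class $\beta\in H^{3d+a}(\dX,\C)$
whose restriction to $e(P_I)$ is $[\omega_I]$ for every isotropic line $I$.
\end{proposition}

\begin{proof}
The function $\hgt(I)=\|v\|_f\prod_{\sigma}h_{\sigma}(v)$ on $\D$ depends only on $I=Kv$.
For an isotropic plane $J$ we consider the series
\begin{equation}\label{eqn: Eis}
\mathcal{E}_J(s)=\sum_{I\subset J}\hgt(I)^{-s}\,\omega_I .
\end{equation}
It is invariant under the real unipotent radical of $P_J$,
and $\gamma_{\ast}\mathcal{E}_J(s)=\mathcal{E}_{\gamma J}(s)$ for $\gamma\in\G$.
We first continue it to $s=0$, then check that it is closed there, and finally glue.

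\begin{step}\label{step1}
$\mathcal{E}_J(s)$ has a meromorphic continuation which is holomorphic at $s=0$.
For each $I\subset J$, the constant term of $\mathcal{E}_J(0)$ along $P_I\cap P_J$ is $\omega_I$.
\end{step}

\begin{proof}
We may assume $J=J_0$, at the cost of replacing $\varphi$ and $\|\cdot\|_f$
by their translates under an element of $\bG(\Q)$.
The block diagonal Levi subgroup $H$ of $P_{J_0}$ is ${\rm GL}(J_0)={\rm Res}_{K/\Q}{\rm GL}_2$.
By the invariance under the unipotent radical, it is enough to study \eqref{eqn: Eis} at the points of $H(\R)o$.
For $g\in{\rm GL}_2(\A_K)$, put
\[
f_s(g)=\varphi(g_f^{-1}v_1)\,
\Bigl(\|g_f^{-1}v_1\|_f\prod_{\sigma}h_{\sigma}(g_{\infty}^{-1}v_1)(o)\Bigr)^{-s}\,
\omega_{g_{\infty}^{-1}v_1}(o).
\]
This function has values in the finite-dimensional space $\wedge^{3d+a}T_o^{\vee}\D\otimes\C$.
It is entire in $s$ and finite under a maximal compact subgroup.
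By \eqref{eqn: phi} and \eqref{eqn: omega},
for $b$ upper triangular with diagonal entries $t_1,t_2$ we have
\[
f_s(bg)=\chi(t_1)^{-1}|t_1|^{3/2+s}f_s(g).
\]
Hence the components of $f_s$ lie in the normalized principal series induced from $(\chi_1,\chi_2)$, where
\[
\chi_1=\chi^{-1}|\cdot|^{1+s},\qquad\chi_2=|\cdot|^{1/2},\qquad
\chi_1/\chi_2=\chi^{-1}|\cdot|^{1/2+s}.
\]
For $g\in H(\R)$, the value of $g^{\ast}\mathcal{E}_J(s)$ at $o$ is
the Eisenstein series $\sum_{\gamma}f_s(\gamma g)$,
where $\gamma$ runs over ${\rm GL}_2(K)$ modulo the upper triangular group.

We now apply the standard theory of these series (\cite{GJ}).
The series converges for ${\rm Re}(s)>1/2$ and continues meromorphically.
Its constant term is $f_s+M(s)f_s$, and it is holomorphic wherever the constant term is.
For a sufficiently large finite set $R$ of places, the intertwining operator has the form
\[
M(s)=\frac{L^R(1/2+s,\chi^{-1})}{L^R(3/2+s,\chi^{-1})}\,\bigotimes_{w\in R}M_w(s),
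\]
with spherical vectors mapped to spherical vectors outside $R$.
The local integrals $M_w(s)$ converge absolutely for ${\rm Re}(s)>-1/2$,
and the denominator is nonzero at $s=0$.
The numerator vanishes at $s=0$, because $L(1/2,\chi^{-1})$ is the complex conjugate of $L(1/2,\chi)$.
Thus $M(s)f_s$ is holomorphic at $s=0$ and is zero there, as a function on the whole adelic group.
So the constant term at every cusp is given by $f_0$ alone, which is the assertion.
\end{proof}

\begin{step}
$\mathcal{E}_J(0)$ is closed.
\end{step}

\begin{proof}
In the range of convergence,
\[
d\,\mathcal{E}_J(s)=-s\sum_{I\subset J}\hgt(I)^{-s}\,d\log\hgt(I)\wedge\omega_I .
\]
The forms $\sum_{\sigma}d\log h_{\sigma}(v)\wedge\omega_v$ again satisfy \eqref{eqn: omega}.
So the proof of Step \ref{step1} shows that the last series is holomorphic at $s=0$.
\end{proof}

\begin{step}
The classes $[\omega_I]$ and $[\mathcal{E}_J(0)]$ extend to a class on $\dX$.
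\end{step}

\begin{proof}
Let $B=P_I\cap P_J$ with $I\subset J$.
By the Nomizu-van Est theorem, a closed $\G_B$-invariant form on $\D$
is cohomologous to its constant term along $B$ (\cite{Sc} \S 1).
Hence $[\mathcal{E}_J(0)]$ and $[\omega_I]$ have the same restriction to $\G_B$ by Step \ref{step1}.
The given classes therefore form an element of $E_2^{0,3d+a}$.
Since $r=2$, this element comes from $\dX$ by Lemma \ref{lem: ss} (1).
\end{proof}

This proves Proposition \ref{prop: glue}.
\end{proof}

\subsection{The dual classes}\label{ssec: proof}

\begin{proof}[Proof of Theorem \ref{thm: weight}]
Let $X_F$ be the stratum of $X^{bb}$ attached to $I_0$.
It is a noncompact smooth variety of dimension $2d$, associated to a unitary group of signature $(2,1)^d$,
and it is open in $X^{bb}-X$.
We have $\pi^{-1}(X_F)=e(P_{I_0})$.
A fiber $\Sigma$ of $e(P_{I_0})\to X_F$ is a closed manifold of dimension $8d-1$.
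It is a bundle over a $(d-1)$-torus with fiber $(\G\cap N)\backslash N(\R)$.
The fundamental group $U$ of this torus is identified, by its action on $v_1$,
with a subgroup of finite index in $\mathcal{O}_K^{\times}$.

For $t\in U$ we have $\Psi_{\infty}(t)=1$, since $t$ is a unit congruent to $1$ modulo $\ell$.
So $U$ fixes the class of $\xi$.
It also fixes the volume form $\xi\wedge\xi'$, and hence the class of $\xi'$.
The form $d\log h_{\sigma}(v_1)$ represents a nonzero multiple of the homomorphism $t\mapsto\log|t_{\sigma}|$ on $U$.
By Dirichlet's unit theorem, any $d-1$ of these homomorphisms form a basis of $H^1(U,\R)$.
Hence $\beta|_{\Sigma}$ has Hochschild-Serre leading term
\[
u\otimes[\xi]\in H^a(U,H^{3d}(\fn_{\C}))
\]
with $u\neq0$ in $H^a(U,\R)$.
Choose $u'\in H^{d-1-a}(U,\R)$ with $u\cup u'\ne0$.
The product of $u\otimes[\xi]$ and $u'\otimes[\xi']$ is then a nonzero top class on $\Sigma$.

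Put $q=5d-1-a$, and let $\mathcal{V}$ be the summand of $\mathcal{H}^q$ of weight $5d$ given by Theorem \ref{thm: BW}.
The stalk of $\mathcal{V}_{\C}$ at the image of $\Sigma$ contains a vector $y\in H^q(\Sigma,\C)$
with leading term $u'\otimes[\xi']$.
Since the Hochschild-Serre degrees of $y$ and $\beta|_{\Sigma}$ add up to $d-1$,
their product depends only on the leading terms. Thus
\begin{equation}\label{eqn: pairing}
\int_{\Sigma}y\cup\beta\neq0 .
\end{equation}

Consider the edge map of the Leray spectral sequence, followed by extension by zero:
\[
\iota\colon H^{4d}_c(X_F,\mathcal{V})\to H^{4d+q}_c(e(P_{I_0}))\to H^{9d-1-a}(\dX).
\]
Both maps are morphisms of mixed Hodge structures by \cite{Sa}.
The source is dual to $H^0(X_F,\mathcal{V}^{\vee})(2d)$, so it is pure of weight $5d+4d=9d$.
We check that the image of $\iota$ is a nonzero space of ghost classes.

First, the image is nonzero.
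Indeed, its complexification contains the Gysin image of $y$ under $\Sigma\hookrightarrow\dX$,
which pairs nontrivially with $\beta$ by \eqref{eqn: pairing}.

Second, the image vanishes on $Y_0$.
On the maximal faces other than $e(P_{I_0})$, this holds for support reasons.
The restriction to $e(P_{I_0})$ factors through $H^{4d}(X_F,\mathcal{V})$,
which is zero because $X_F$ is a connected noncompact manifold of real dimension $4d$.

Third, the image comes from $X$ by Lemma \ref{lem: comparison},
because $9d\geq(9d-1-a)+2$ when $a\geq1$.
\end{proof}

\section{Higher differentials}\label{sec: differential}

We first prove a general criterion for the nonvanishing of $d_s$, and apply it to Siegel modular varieties.
The case of ${\rm SL}_{2m}(\Z)$ in \S\ref{ssec: SL} is independent of this criterion.

\subsection{Opposite parabolic subgroups}\label{ssec: Levi}

Let $\bG$ and $\G$ be as in \S\ref{ssec: nerve}.
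We view an element of $E_1^{0,q}$ as a $\G$-invariant family $x=(x_Q)$,
where $Q$ runs over the maximal rational parabolic subgroups and $x_Q\in H^q(\G_Q)$.
Let $P$ be one of them, with Levi quotient $M$.
For $\alpha\in H^q(\G_M)$, we denote by $x(P,\alpha)$ the family
which is the inflation of $\alpha$ at $P$ and is zero outside the $\G$-orbit of $P$.

\begin{proposition}\label{prop: Levi}
Let $s\geq0$.

(1) If $\alpha$ vanishes in $H^q_{\G_M}(\T_M^{(s-1)})$, then $x(P,\alpha)\in E_{s+1}^{0,q}$.

(2) Let $P^-$ be opposite to $P$, and identify $M$ with $P\cap P^-$.
If $x\in E_{s+2}^{0,q}$, then $x_P$ and $x_{P^-}$ have the same image in $H^q_{\G\cap M}(\T_M^{(s)})$.

In particular, if $\alpha$ has depth $s$ and $P^-$ is not $\G$-conjugate to $P$,
then $d_{s+1}x(P,\alpha)\neq0$.
\end{proposition}

\begin{proof}
(1) The link of the vertex $P$ in $\T$ is $\T_M$, and no simplex contains two vertices from the orbit of $P$.
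Let $\mathcal{S}\subset\T^{(s)}$ be the subcomplex of simplices with no vertex in this orbit.
By excision,
\[
H^q_{\G}(\T^{(s)},\mathcal{S})\simeq H^q_{\G_P}\bigl({\rm Cone}(\T_M^{(s-1)}),\T_M^{(s-1)}\bigr).
\]
By assumption, the inflation of $\alpha$ lifts to the right side.
This gives a class in $H^q_{\G}(\T^{(s)})$ restricting to $x(P,\alpha)$,
and we apply Lemma \ref{lem: ss} (1).

(2) There is an $M(\Q)$-equivariant map from the suspension of $\T_M$ to $\T$
which sends the two poles to $P$ and $P^-$ (\cite{CLT}).
On apartments it is described as follows.
The apartment of $\T$ attached to a maximal split torus of $M$ is a sphere
in which $P$ and $P^-$ are antipodal, and its equator is the apartment of $\T_M$.
Every root of $M$ is a root of $\bG$.
Hence the suspension of a simplex of $\T_M$ of dimension $\leq s$ lies in
an intersection of walls of dimension $\leq s+1$.
Thus the suspension of $\T_M^{(s)}$ is mapped into $\T^{(s+1)}$.

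By Lemma \ref{lem: ss} (1), $x$ extends to a class in $H^q_{\G}(\T^{(s+1)})$.
We pull it back to the suspension of $\T_M^{(s)}$.
Each hemisphere contracts to its pole, equivariantly for $\G\cap M$.
So the restriction to the equator is the image of $x_P$, and also the image of $x_{P^-}$.

The last assertion follows from (1) and (2), because $\G\cap M$ has finite index in $\G_M$.
\end{proof}

\subsection{Siegel modular varieties}\label{ssec: Siegel}

We write $\lambda_i$ for the Chern classes of the Hodge bundle.

\begin{proposition}\label{prop: socle}
Let $h\geq1$ and $m=h(h-1)/2$.
For any arithmetic subgroup of ${\rm Sp}_{2h}(\Q)$, the class $\lambda_1^m$ has depth $h-1$.
\end{proposition}

For $h=2$ this gives a ghost class in degree $2$, as in \cite{KR} and \cite{MG1}.
The nonvanishing on $\dX$ can also be deduced from Franke's results \cite{Fr} on invariant forms.

\begin{proof}
The case $h=1$ is clear.
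Let $h\geq2$. We may assume that the group is a principal congruence subgroup of level $\geq3$.

The class $\lambda_1$ is pulled back from $X^{bb}$, whose boundary has complex dimension $m$.
The group $H^{2m}(X^{bb}-X)$ is spanned by the classes of points of the strata of genus $h-1$.
The preimage of such a point in $\dX$ is a nilmanifold fiber of the face attached to an isotropic line.
Hence $\lambda_1^m$ vanishes on $Y_{h-2}$ by Lemma \ref{lem: fiber}.

It remains to show that $\lambda_1^m$ does not vanish on $\dX$.
Let $\overline{X}$ be a smooth projective toroidal compactification
with simple normal crossing boundary $\bigcup_iD_i$.
The Hodge bundle extends canonically to $\overline{X}$. We use three known facts.
\begin{itemize}
\item $\lambda_h$ vanishes on $X$ (\cite{vdG}).
\item $\lambda_h$ vanishes on each $D_i$ (\cite{CMOP}).
\item $\int_{\overline{X}}\lambda_1^m\lambda_h\neq0$.
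Indeed, by Mumford's proportionality theorem \cite{Mu},
this number is a nonzero multiple of the degree of the Lagrangian Grassmannian of genus $h-1$.
\end{itemize}
Suppose that $\lambda_1^m|_X$ comes from a class $c\in H^{2m}_c(X)$.
Then $\lambda_1^m-c$ is a class on $\overline{X}$ which vanishes on $X$.
By Deligne's weight spectral sequence \cite{De}, it is a sum of Gysin images from the $D_i$.
The first two facts now give $\int_{\overline{X}}\lambda_1^m\lambda_h=0$, contradicting the third.
\end{proof}

\begin{theorem}\label{thm: Siegel}
Let $\G\subset{\rm Sp}_{2g}(\Z)$ be the principal congruence subgroup of level $\ell\geq3$, with $g\geq3$.
Let $c\geq2$ be the number of $\G$-orbits of isotropic lines.

(1) The differential
\[
d_{g-1}\colon E_{g-1}^{0,(g-1)(g-2)}\to E_{g-1}^{g-1,(g-2)^2}
\]
has rank $\geq c-1$.

(2) If $\ell$ is sufficiently divisible, then $d_s\ne0$ for all $1\leq s\leq g-1$.
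\end{theorem}

\begin{proof}
(1) Put $m=(g-1)(g-2)/2$.
The stabilizer $P$ of a line has Levi quotient ${\rm GL}_1\times{\rm Sp}_{2g-2}$.
The restriction of $\lambda_1$ to $\G_P$ is the inflation of the class $\lambda_1$ in genus $g-1$.
By Propositions \ref{prop: socle} and \ref{prop: Levi} (1),
the $c$ elements $x(P,\lambda_1^m)$ lie in $E_{g-1}$ and are linearly independent.

Suppose that $\sum_Pa_P\,x(P,\lambda_1^m)$ is killed by $d_{g-1}$.
By Propositions \ref{prop: socle} and \ref{prop: Levi} (2),
we have $a_P=a_{P^-}$ whenever $P$ and $P^-$ are opposite,
that is, whenever the two lines are not orthogonal.
For any two lines there is a third which is orthogonal to neither.
Hence $a_P$ is constant, and the rank is at least $c-1$.

(2) Let $1\leq s\leq g-1$ and $k=g-s$.
For a symplectic basis $e_i,f_i$ of $\Z^{2g}$, let $P$ and $P^-$ be the stabilizers of
$\langle e_1,\dots,e_k\rangle$ and $\langle f_1,\dots,f_k\rangle$.
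They are not $\G$-conjugate, since the two sublattices differ modulo $\ell$.
We have $X_M=X_1\times X_2$,
where $X_1$ and $X_2$ are the spaces of level $\ell$ for ${\rm SL}_k$ and ${\rm Sp}_{2s}$.

If $\ell$ is sufficiently divisible, $X_1$ has a nonzero class $\alpha_1$ which vanishes on $\partial X_1$.
For $k=1$ we take $\alpha_1=1$.
For $k\geq2$, the cuspidal cohomology of ${\rm SL}_k$ over $\Q$ with constant coefficients
is nonzero at some level (\cite{BLS} \S 11),
and cuspidal cohomology injects into the image of $H^{\ast}_c(X_1)\to H^{\ast}(X_1)$ (\cite{Bo2}).

Let $\alpha_2=\lambda_1^{s(s-1)/2}$ on $X_2$. We have
\[
Y_{s-2}(X_M)\subset(\partial X_1\times X_2^{bs})\cup(X_1^{bs}\times Y_{s-2}(X_2)),
\qquad X_1\times\partial X_2\subset Y_{s-1}(X_M).
\]
Taking the cross product of relative classes,
we see from the first inclusion and Proposition \ref{prop: socle}
that $\alpha_1\times\alpha_2$ vanishes on $Y_{s-2}(X_M)$.
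By the second inclusion and the K\"unneth formula, it does not vanish on $Y_{s-1}(X_M)$.
So it has depth $s-1$, and $d_s\ne0$ by Proposition \ref{prop: Levi}.
\end{proof}

\subsection{Special linear groups}\label{ssec: SL}

Let $n=2m\geq4$ and $\D_n={\rm SL}_n(\R)/{\rm SO}(n)$.
Let $\phi$ be the symmetric part of the matrix $g^{-1}dg$.
We consider the invariant forms
\[
\theta_k=\tr(\phi^{4k+1}),\qquad\varepsilon={\rm Pf}(\phi^2),\qquad
\Omega=\theta_1\wedge\cdots\wedge\theta_{m-1}
\]
on $\D_n$. They are closed, and $\Omega$ has degree $\binom{n}{2}-1$.
The classical description of the cohomology of ${\rm SU}(n)/{\rm SO}(n)$ (see \cite{Bo1})
shows that $\varepsilon\wedge\Omega$ is a volume form.
Up to a constant, $\varepsilon$ is the Euler form of the flat bundle with fiber $\R^n$.
We use two vanishing theorems in $H^{\ast}({\rm SL}_n(\Z),\R)$.
The class of $\varepsilon$ is zero by Sullivan \cite{Su}.
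The whole group in degree $\binom{n}{2}-1$ is zero by Church-Putman \cite{CP}, so the class of $\Omega$ is zero.

\begin{theorem}\label{thm: SL}
For every subgroup $\G\subset{\rm SL}_{2m}(\Z)$ of finite index with $m\geq2$,
we have $d_s\ne0$ for some $s\geq m$.
\end{theorem}

\begin{proof}
We work on the space $X$ of a neat normal subgroup of $\G$ of finite index, and take $\G$-invariants at the end.
By Proposition \ref{prop: smooth} in the Appendix, $\varepsilon$ and $\Omega$ are smooth on $X^{bs}$.
We write $\varepsilon=d\eta$ with $\eta$ a smooth $\G$-invariant form on $X^{bs}$.

Let $Z\subset\dX$ be the union of the closed maximal faces with block sizes $(a,n-a)$, $a$ odd.
By Proposition \ref{prop: smooth}, $\varepsilon$ restricts to zero on these faces.
Hence $\eta$ defines a class in $H^{n-1}(Z,\R)$.
A face outside $Y_{m-2}$ has at least $m+1$ blocks, so one of its blocks has odd size.
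Therefore
\begin{equation}\label{eqn: inclusions}
\dX-Y_{n-3}\;\subset\;\dX-Y_{m-2}\;\subset\;Z .
\end{equation}

On a face of type $(a,n-a)$, the form $\Omega$ is pulled back from $\D_a\times\D_{n-a}$.
The dimension of this product is
\[
\deg\Omega+(n-1)-a(n-a).
\]
So $\Omega$ restricts to zero unless $a=1$ or $a=n-1$.
In these two cases it is the pullback of a form of top degree on the base of the nilmanifold fibration.
Integrating along the fibers, we find a real linear combination $z$ of these $(n-1)$-dimensional fibers such that
\begin{equation}\label{eqn: z}
\int_{\dX}\eta'\wedge\Omega=\int_z\eta'
\end{equation}
for every $(n-1)$-form $\eta'$ which is closed on those faces.
In particular, $z$ is Poincar\'e dual to $\Omega|_{\dX}$, so $z$ is homologous to zero in $\dX$.
On the other hand, by \eqref{eqn: z} and Stokes' theorem,
\[
\int_z\eta=\int_X\varepsilon\wedge\Omega\neq0 .
\]

By Lemma \ref{lem: fiber}, we can move $z$ inside $Z$ to a cycle in $\dX-Y_{n-3}$.
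After averaging, we may assume that its class is $\G$-invariant.
By \eqref{eqn: inclusions}, it is nonzero in $H_{n-1}(\dX-Y_{m-2},\R)$.
The duality \eqref{eqn: duality} turns it into an invariant class in $H^{\ast}(\dX,Y_{n-3})$
which is zero in $H^{\ast}(\dX)$ and nonzero in $H^{\ast}(\dX,Y_{m-2})$.
This class is the coboundary of an invariant class on $Y_{n-3}$,
whose restriction to $Y_{m-2}$ does not extend to $\dX$.
Since $n-3=(m-2)+m-1$, the theorem follows from Lemma \ref{lem: ss} (2).
\end{proof}

\appendix

\section{Invariant forms at the boundary}\label{sec: appendix}

We keep the notation of \S\ref{ssec: SL}.
Brown \cite{Br} proves an extension theorem for the forms $\theta_k$ on a bordification obtained by blow-ups.
We give a direct computation on the Borel-Serre bordification, which covers $\varepsilon$ as well.

\begin{proposition}\label{prop: smooth}
The forms $\theta_k$ and $\varepsilon$ extend smoothly to the Borel-Serre bordification of $\D_n$.
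On a maximal face with block sizes $(a,n-a)$,
the restriction of $\theta_k$ is pulled back from $\D_a\times\D_{n-a}$,
and the restriction of $\varepsilon$ is zero if $a$ is odd.
\end{proposition}

\begin{proof}
Write a point of $\D_n$ as $u\cdot{\rm diag}(y_1,\dots,y_n)$ with $u$ upper unitriangular and $y_i>0$.
Put $t_l=y_{l+1}/y_l$.
The corner of the standard Borel subgroup is obtained by allowing $t_l\geq0$,
and its face of type $(a,n-a)$ is $\{t_a=0\}$.
The ${\rm SL}_n(\Q)$-translates of this chart cover the bordification, so it suffices to work here.
We have
\[
\phi_{ii}=d\log y_i,\qquad
\phi_{ij}=\phi_{ji}=\tfrac12\,t_i\cdots t_{j-1}\,(u^{-1}du)_{ij}\quad(i<j).
\]

Put $\kappa=\phi^2$. This matrix is skew-symmetric, and for $i<j$,
\[
\kappa_{ij}=-\sum_{l=i}^{j-1}\frac{dt_l}{t_l}\wedge\phi_{ij}+\sum_{l\neq i,j}\phi_{il}\wedge\phi_{lj}.
\]
Hence $\kappa$ is smooth.
Its restriction to $\{t_a=0\}$ is block diagonal,
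and the two blocks are the corresponding matrices for $\D_a$ and $\D_{n-a}$.
This proves the assertions on $\varepsilon={\rm Pf}(\kappa)$.

Now fix $k$ and put $S_l=\sum_{i\leq l}(\kappa^{2k})_{ii}$.
The trace of an even positive power of a matrix of $1$-forms is zero.
So $S_n=0$, and $S_l$ restricts to zero on $\{t_l=0\}$.
Summation by parts gives
\[
\theta_k=\sum_{i\neq j}\phi_{ij}\wedge(\kappa^{2k})_{ji}-\sum_{l=1}^{n-1}\frac{dt_l}{t_l}\wedge S_l .
\]
We can write $S_l=t_lS_l'+dt_l\wedge S_l''$ with $S_l'$, $S_l''$ smooth.
Then the $l$-th term of the last sum is $dt_l\wedge S_l'$.
It is smooth and restricts to zero on $\{t_l=0\}$.
Thus $\theta_k$ is smooth.
On $\{t_a=0\}$, the remaining terms add up to the sum of the forms $\theta_k$ for $\D_a$ and $\D_{n-a}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J.~Bajpai, M.~V.~Moya Giusti,
\textit{Ghost classes in $\Q$-rank two orthogonal Shimura varieties.}
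Math. Z. \textbf{296} (2020). arXiv:1612.09348.

\bibitem{Bo1} A.~Borel,
\textit{Stable real cohomology of arithmetic groups.}
Ann. Sci. \'Ec. Norm. Sup. \textbf{7} (1974), 235--272.

\bibitem{Bo2} A.~Borel,
\textit{Stable real cohomology of arithmetic groups II.}
Manifolds and Lie groups, Progr. Math. \textbf{14}, 1981, 21--55.

\bibitem{Bo3} A.~Borel,
\textit{Cohomology and spectrum of an arithmetic group.}
Operator algebras and group representations I, Pitman, 1984, 28--45.

\bibitem{BLS} A.~Borel, J.-P.~Labesse, J.~Schwermer,
\textit{On the cuspidal cohomology of $S$-arithmetic subgroups of reductive groups over number fields.}
Compositio Math. \textbf{102} (1996), 1--40.

\bibitem{BS} A.~Borel, J.-P.~Serre,
\textit{Corners and arithmetic groups.}
Comment. Math. Helv. \textbf{48} (1973), 436--491.

\bibitem{Br} F.~Brown,
\textit{Bordifications of the moduli spaces of tropical curves and abelian varieties,
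and unstable cohomology of ${\rm GL}_g(\Z)$ and ${\rm SL}_g(\Z)$.}
arXiv:2309.12753.

\bibitem{BW} J.~I.~Burgos, J.~Wildeshaus,
\textit{Hodge modules on Shimura varieties and their higher direct images in the Baily-Borel compactification.}
Ann. Sci. \'Ec. Norm. Sup. \textbf{37} (2004), 363--413.

\bibitem{CMOP} S.~Canning, S.~Molcho, D.~Oprea, R.~Pandharipande,
\textit{Tautological projection for cycles on the moduli space of abelian varieties.}
arXiv:2401.15768.

\bibitem{CP} T.~Church, A.~Putman,
\textit{The codimension-one cohomology of ${\rm SL}_n\Z$.}
Geom. Topol. \textbf{21} (2017), 999--1032.

\bibitem{CLT} C.~W.~Curtis, G.~I.~Lehrer, J.~Tits,
\textit{Spherical buildings and the character of the Steinberg representation.}
Invent. Math. \textbf{58} (1980), 201--210.

\bibitem{De} P.~Deligne,
\textit{Th\'eorie de Hodge II.}
Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Fr} J.~Franke,
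\textit{A topological model for some summand of the Eisenstein cohomology of congruence subgroups.}
Eisenstein series and applications, Progr. Math. \textbf{258}, 2008, 27--85.

\bibitem{vdG} G.~van der Geer,
\textit{Cycles on the moduli space of abelian varieties.}
Moduli of curves and abelian varieties, Vieweg, 1999, 65--89.

\bibitem{GJ} S.~Gelbart, H.~Jacquet,
\textit{Forms of ${\rm GL}(2)$ from the analytic point of view.}
Proc. Sympos. Pure Math. \textbf{33}, Part 1, 1979, 213--251.

\bibitem{Ha1} G.~Harder,
\textit{Eisenstein cohomology of arithmetic groups. The case ${\rm GL}_2$.}
Invent. Math. \textbf{89} (1987), 37--118.

\bibitem{Ha2} G.~Harder,
\textit{Some results on the Eisenstein cohomology of arithmetic subgroups of ${\rm GL}_n$.}
Lecture Notes in Math. \textbf{1447}, 1990, 85--153.

\bibitem{Ha3} G.~Harder,
\textit{$d_2^{r-3,\bullet}\colon E_2^{r-3,\bullet}\to E_2^{r-1,\bullet-1}$.}
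Manuscript, October 2023.

\bibitem{HZ2} M.~Harris, S.~Zucker,
\textit{Boundary cohomology of Shimura varieties II.}
Invent. Math. \textbf{116} (1994), 243--308.

\bibitem{HZ3} M.~Harris, S.~Zucker,
\textit{Boundary cohomology of Shimura varieties III.}
M\'em. Soc. Math. Fr. \textbf{85} (2001).

\bibitem{Ho} I.~Horozov,
\textit{Computations of cohomology of arithmetic groups, Part 1.}
arXiv:2609.28869.

\bibitem{KR} A.~Kewenig, T.~Rieband,
\textit{Geisterklassen im Bild der Borelabbildung f\"ur symplektische und orthogonale Gruppen.}
Diplomarbeit, Bonn, 1997.

\bibitem{Ma} S.~Ma,
\textit{Corank spectral sequence for locally symmetric varieties.}
arXiv:2401.07693.

\bibitem{MG1} M.~V.~Moya Giusti,
\textit{Ghost classes in the cohomology of the Shimura variety associated to ${\rm GSp}_4$.}
Proc. Amer. Math. Soc. \textbf{146} (2018), 2315--2325.

\bibitem{MG2} M.~V.~Moya Giusti,
\textit{On the existence of ghost classes in the cohomology of the Shimura variety associated to ${\rm GU}(2,2)$.}
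Math. Res. Lett. \textbf{25} (2018).

\bibitem{Mu} D.~Mumford,
\textit{Hirzebruch's proportionality theorem in the non-compact case.}
Invent. Math. \textbf{42} (1977), 239--272.

\bibitem{Sa} M.~Saito,
\textit{Mixed Hodge modules.}
Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem{Sc} J.~Schwermer,
\textit{Kohomologie arithmetisch definierter Gruppen und Eisensteinreihen.}
Lecture Notes in Math. \textbf{988}, 1983.

\bibitem{Su} D.~Sullivan,
\textit{La classe d'Euler r\'eelle d'un fibr\'e vectoriel \`a groupe structural ${\rm SL}_n(\Z)$ est nulle.}
C. R. Acad. Sci. Paris \textbf{281} (1975), 17--18.

\bibitem{Ta} J.~Tate,
\textit{Number theoretic background.}
Proc. Sympos. Pure Math. \textbf{33}, Part 2, 1979, 3--26.

\bibitem{Zu} S.~Zucker,
\textit{Satake compactifications.}
Comment. Math. Helv. \textbf{58} (1983), 312--343.

\end{thebibliography}

\end{document}
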